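# Rate of convergence to the minimal solution of a BSDE with jumps and singular terminal condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the terminal value $\xi$ of a backward stochastic differential equation is infinite with positive probability, the minimal solution is the increasing limit of the solutions with terminal values $\xi\wedge n$. We determine the speed of this convergence for generators behaving like $-y^{1+q}$. The filtration is general, and the singular set is $\{X_T\ge c\}$, where $X$ is a semimartingale with bounded characteristics. Neither the Markov property nor ellipticity is required. For almost every $c$, the error is $O(n^{-q/2})$ if $X$ has no positive jumps, with an arbitrarily small loss in the exponent for generators that are not concave in the martingale variables. With positive jumps we obtain an explicit exponent for $q>1$. These exponents cannot be improved, and for $q=1$ jumps can slow the convergence to any iterated logarithm. For the generator of optimal liquidation, we show that any polynomial rate yields an explicit time discretization of order one.

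**AMS class:** 60H10, 65C30, 93E20.

## Introduction

Let $W$ be a Brownian motion and $\mu$ a Poisson random measure with compensator $\lambda(de)dt$, in a filtration which may be larger than the one they generate. We study the backward stochastic differential equation (BSDE)
$$Y_t=\xi+\int_t^Tf(s,Y_s,Z_s,U_s)ds-\int_t^TZ_sdW_s-\int_t^T\!\!\int_EU_s(e)\tilde\mu(ds,de)-\int_t^TdM_s.\tag{1}$$
Here $M$ is a martingale orthogonal to $W$ and $\tilde\mu$, the generator decreases like $-y^{1+q}$ with $q>0$, and $\mathbb P(\xi=+\infty)>0$. If $Y^n$ denotes the solution with terminal value $\xi\wedge n$, the minimal solution is $Y=\lim_nY^n$ [3, 10, 12].

The truncation has a meaning in optimal liquidation. Take $f=-a_ty|y|^q+f^0_t$. Then $Y^n_0$ is the least value of
$$\mathbb E\Big[\int_0^T\big((qa_t)^{-1/q}|\dot x_t|^{1+1/q}+f^0_t|x_t|^{1+1/q}\big)dt+(\xi\wedge n)|x_T|^{1+1/q}\,\Big|\,\mathcal F_0\Big]\tag{2}$$
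over adapted absolutely continuous positions with $x_0=1$. Its limit $Y_0$ is the cost when liquidation is compulsory on $\{\xi=\infty\}$. Since the construction is by monotone convergence, it leaves two questions unanswered.

- How fast does $Y^n$ converge to $Y$?
- Can $Y$ be computed by a time discretization of order one, in spite of the singularity?

### Related literature

Most work on general singular terminal values is qualitative. Popier [13] gave conditions under which $Y_t\to\xi$ as $t\to T$ in the presence of jumps, and non-Markovian terminal values were considered in [2, 14]. Cacitti-Holland, Denis and Popier [4] showed that Poisson jumps can destroy this continuity when $q=1$.

For $\xi\equiv+\infty$, an expansion of $Y$ near $T$ is available [7]. Ackermann, Kruse and Popier [1] recently used it to build a numerical scheme in a Brownian filtration. They point out that no rate is known for the truncation, which prevents its use in numerics. Their scheme allows non-power nonlinearities and approximate coefficients. It requires $\xi\equiv+\infty$, and the constants multiplying the mesh blow up as the starting time approaches $T$.

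For $q=1$, two Brownian cases occur in the theory of superprocesses. Mueller, Mytnik and Perkins [11] found the rate for Dirac data, by differentiating in the mass and using the Feynman–Kac formula. Our linearisation is a non-Markovian form of that idea. Hughes and Perkins [8, Proposition 3.7] proved a polynomial rate for a half-line, without identifying the optimal exponent. It follows from our results that this exponent is $1/2$.

Graded time grids are a classical tool for irregular but square integrable terminal values [5, 6].

### Contributions and organization of the paper

We write the singular set as $\{X_T\ge c\}$. This includes the smooth Markovian sets of [13] and the level sets of Lipschitz functionals of a Brownian path. Theorem 1 shows that *truncating at height $n$ costs no more than a small random displacement of the level $c$*. For generators concave in $(z,u)$, and for almost every $c$, we obtain the first two lines below. Without concavity, an arbitrarily small amount is lost in the exponent.

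| Process $X$ | Truncation error |
|---|---|
| no positive jumps, $q>0$ | $O(n^{-q/2})$ |
| positive jumps of index $\alpha\in[0,2]$, $q>1$ | $O\big(n^{-q/2}+n^{-(q-1)/(1+\alpha)}\big)$ |
| Poisson, $f=-y^2$, $k$ jumps needed to reach $c$ | at least of order $1/\log_kn$ |

Here $\log_k$ is the $k$-fold iterated logarithm. The last line concerns quadratic costs, the standard case in liquidation.

Section 1 contains the setting and Section 2 the proof of Theorem 1. Section 3 gives rates at a prescribed level. In Section 4 we show that, for any terminal value, a polynomial truncation rate yields an error $O(1/N)$ with $N$ time steps. Section 5 proves that the rates are optimal.

## 1. Setting and known results

The filtration is complete, right-continuous and quasi left-continuous. We write $\mathbb E_t$ and $\mathbb P_t$ for conditioning on $\mathcal F_t$. We do not assume that $\mathcal F_0$ is trivial, so any time $t<T$ may be taken as the origin in the results below.

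Fix $q>0$ and $K\ge1$. The truncation level $n\ge1$ is a real number. Throughout the paper,
$$\tau=n^{-q},\qquad \Phi(A,y)=(y^{-q}+qA)^{-1/q},\qquad\Phi(A,0)=0.$$
The letter $C$ denotes constants independent of $n$.

### Assumptions

The generator has the form
$$f(t,y,z,u)=-a_ty|y|^q+g(t,y,z,u),\qquad f^0_t=g(t,0,0,0).\tag{3}$$
All coefficients are jointly measurable, and predictable in $(\omega,t)$.

**Conditions (A).**

- **(A1)** $0<a_*\le a_t\le a^*$ and $0\le f_t^0\le K$.
- **(A2)** For all $\mathbf x=(y,z,u)$ and $\mathbf x'=(y',z',u')$,
$$g(t,\mathbf x')-g(t,\mathbf x)\le K|y'-y|+\beta_t^{\mathbf x,\mathbf x'}\!\cdot(z'-z)+\int_E\kappa_t^{\mathbf x,\mathbf x'}(u'-u)\,d\lambda,$$
where $|\beta|\le K$, $-1\le\kappa\le K$ and $|\kappa|\le\vartheta\in L^2(\lambda)$.
- **(A3)** One of two cases holds. **Case 1:** $\beta$ and $\kappa$ do not depend on $\mathbf x'$, that is, they form a supergradient of $g$ in $(z,u)$. **Case 2:** $\kappa\ge\kappa_*$ for a constant $\kappa_*>-1$.
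- **(A4)** With $\bar a_t=\frac1{T-t}\int_t^Ta_sds$, we have $\big\|\mathbb E_t|\bar a_t-a_t|\big\|_\infty\to0$ as $t\uparrow T$.

**Conditions (B).**

- **(B1)** $X=X_0+\int_0^\cdot b_sds+M^X$ is real valued, $|b|\le K$, and $M^X$ is a square integrable martingale with $d\langle M^X\rangle\le Kdt$. We denote by $\nu_t(dx)dt$ the compensator of the jump measure of $X$.
- **(B2)** Either **(i)** $X$ has no positive jumps, or **(ii)** $q>1$ and, for some $\alpha\in[0,2]$, $\nu_t((r,\infty))\le Kr^{-\alpha}$ for $0<r\le1$.
- **(B3)** The terminal values $\xi^c\ge0$ are non-increasing in $c\in\mathbb R$, and
$$\xi^c=+\infty\ \text{ on }\{X_T\ge c\},\qquad \xi^c\le K\big(1+(c-X_T)^{-2/q}\big)\ \text{ on }\{X_T<c\}.$$

For $q>1$, (B1) already implies (B2)(ii) with $\alpha=2$. The value $\alpha=0$ corresponds to a bounded intensity of positive jumps. The basic instance of (B3) is $\xi^c=\zeta+\infty\cdot\mathbf 1_{\{X_T\ge c\}}$ with $\zeta\ge0$ bounded.

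**Example 1 (Control).** The liquidation generator with dark pools [13, Example 1] is concave in $u$. Under (A1), it satisfies (A2) and belongs to Case 1. So does any generator (3) with $g$ Lipschitz in $y$ and independent of $(z,u)$.

**Example 2 (Markovian sets).** Let $\mathsf X$ solve an SDE with Lipschitz coefficients and jumps bounded by $C(1\wedge|e|)$, as in [13]. Let $\mathcal S$ be the closure of an open set with compact $C^2$ boundary. Choose $\varphi\in C^2$ with compactly supported gradient, equal to the signed distance near $\partial\mathcal S$, and such that $\mathcal S=\{\varphi\ge0\}$. Then $X=\varphi(\mathsf X)$ satisfies (B1). The bound in (B2)(ii) holds if $\int(1\wedge|e|)^\alpha\lambda(de)<\infty$. Jumps into and out of $\mathcal S$ are allowed.

**Example 3 (Path-dependent sets).** If $F$ is Lipschitz for the uniform norm, then $X_t=\mathbb E_tF(W)$ satisfies (B1) and (B2)(i), by the Clark–Ocone formula.

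### Known results

Assume (A1) and (A2). For a bounded terminal value, (1) has a unique square integrable solution, and ordered data give ordered solutions [9]. In particular $0\le Y^n\le Cn$. The increasing limit of $Y^n$ is the minimal non-negative solution on $[0,T)$ with $\liminf_{t\to T}Y_t\ge\xi$; see [10], applied to $e^{Kt}Y_t$.

We write $Y^{n,c}$ and $Y^c$ for the processes associated with $\xi^c$, and
$$v_n(c)=\mathbb E\,Y_0^{n,c},\qquad v(c)=\mathbb E\,Y_0^c.$$
Both functions are non-increasing, and $v(c)-v_n(c)=\mathbb E|Y^c_0-Y_0^{n,c}|$.

## 2. Rate of convergence of the truncated solutions

Set
$$\gamma_*=\frac12\ \text{ under (B2)(i)},\qquad\gamma_*=\min\Big\{\frac12,\frac{1-1/q}{1+\alpha}\Big\}\ \text{ under (B2)(ii)}.\tag{4}$$

**Theorem 1.** *Assume (A) and (B). Take $\gamma=\gamma_*$ in Case 1, and any $\gamma\in(0,\gamma_*)$ in Case 2. There are a constant $C$ and probability measures $\varrho_n$ on $[0,\infty)$, with mean at most $Cn^{-q\gamma}$, such that for all $n$ and $c$*
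$$\int v(c+r)\,\varrho_n(dr)-Cn^{-q\gamma}\le v_n(c)\le v(c).\tag{5}$$
*Consequently*
$$\mathbb E|Y^c_0-Y_0^{n,c}|\le C\big(1+\Lambda(c)\big)n^{-q\gamma},\qquad\Lambda(c):=\sup_{r>0}\frac{v(c)-v(c+r)}r,\tag{6}$$
*and $\Lambda(c)<\infty$ for Lebesgue almost every $c$. The constant $C$ depends only on $q$, $T$, $\gamma$, the constants in (A) and (B), and the modulus in (A4).*

The idea is the following. The effect of doubling $n$ is a discounted expectation over paths ending in or near the singular set. We classify these paths by the last time $T-s$ at which they are within $\sqrt s$ of the level. After that time, the discount factor gains almost $\tau/s$. At that time, their weight is bounded by the effect of moving the level by a multiple of $\sqrt s$. This gives an inequality between increments in $n$ and increments in $c$, which we then iterate.

### 2.1 Linearisation

Call $\mathcal E$ *admissible* if it is the stochastic exponential of $\int\beta\,dW+\iint\kappa\,d\tilde\mu$, where $\beta$ and $\kappa$ are predictable and obey the bounds of (A2), with $\kappa\ge\kappa_*$ in Case 2. Write $\mathcal E_{\sigma,\cdot}$ for the exponential started at a stopping time $\sigma$. These are non-negative martingales, and
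$$\mathbb E_\sigma|\mathcal E_{\sigma,T}-1|^2\le C(T-\sigma).\tag{7}$$

Under $\mathbb Q=\mathcal E_T\cdot\mathbb P$, conditions (B1) and (B2) remain true with a larger constant. Indeed, the additional drift is bounded by the Kunita–Watanabe inequality, and compensators are multiplied by at most $1+K$.

In Case 2, $\mathcal E_T$ has moments of every real order, with bounds uniform over admissible $\mathcal E$. Let $\mathcal E,\mathcal E'$ be admissible, $\varepsilon>0$ and $0\le\Theta\le Cn$. Split according to whether $\mathcal E_T\le n^\varepsilon\mathcal E'_T$, and use Markov's inequality with a high power. This gives
$$\mathbb E[\mathcal E_T\Theta]\le n^\varepsilon\,\mathbb E[\mathcal E'_T\Theta]+C_\varepsilon\tau.\tag{8}$$

Now let $Y$ be a solution with bounded non-negative terminal value, and put
$$D_t=\exp\Big(-\int_0^ta_sY_s^qds\Big).$$
For any process $\hat a$ with values in $[a_*,a^*]$, any $t\le r$ and any $y\ge0$, we have pathwise
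$$D_t^{1+q}\,\Phi\Big(\int_t^r\hat a_sds,\,y\Big)\le D_r^{1+q}y+q\int_t^ra_s\Big(\frac{a_s}{\hat a_s}\Big)^{1/q}(D_sY_s)^{1+q}ds.\tag{9}$$
To see this, let $R_s=\Phi(\int_s^r\hat a,y)$, so that $R'=\hat aR^{1+q}$. Then
$$(D^{1+q}R)'=D^{1+q}\big(\hat aR^{1+q}-(1+q)aY^qR\big).$$
Minimising the bracket over $R\ge0$ and integrating gives (9).

**Lemma 1.** *There is an admissible $\mathcal E$ such that $e^{-Kt}\mathcal E_tD_tY_t$ is a supermartingale and, for every stopping time $\sigma\le T$,*
$$Y_\sigma\ge e^{-K(T-\sigma)}\,\mathbb E_\sigma\Big[\mathcal E_{\sigma,T}\,\Phi\Big(\int_\sigma^Ta_sds,\,Y_T\Big)\Big].\tag{10}$$
*If $Y'$ is another solution with bounded non-negative terminal value, there is an admissible $\mathcal E'$, equal to $\mathcal E$ in Case 1, such that*
$$\mathbb E[Y'_0-Y_0]\le e^{KT}\,\mathbb E\big[\mathcal E'_TD_T^{1+q}(Y'_T-Y_T)\big]\qquad\text{if }Y'\ge Y,\tag{11}$$
$$\mathbb E\big[\mathcal E'_TD_\sigma^{1+q}(Y_\sigma-Y'_\sigma)\big]\le e^{KT}\,\mathbb E[Y_0-Y'_0]\qquad\text{if }Y'\le Y.\tag{12}$$

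**Proof.** Let $k$ be a bounded progressive process. By the product rule and the orthogonality of $M$,
$$\mathcal E_te^{\int_0^tk}Y_t+\int_0^t\mathcal E_se^{\int_0^sk}\Big(f-\beta\cdot Z-\int_E\kappa U\,d\lambda-kY\Big)ds$$
is a local martingale. It is a martingale because $Y$ is bounded and $\sup\mathcal E$, $Z$, $U$ are square integrable.

Take $\beta,\kappa$ from (A2) with $\mathbf x=(Y_-,Z,U)$ and $\mathbf x'=0$. Since $f^0\ge0$,
$$f-\beta\cdot Z-\int_E\kappa U\,d\lambda\ge-aY^{1+q}-KY.$$
The choice $k=-aY^q-K$ gives the supermartingale. With $k=-(1+q)aY^q-K$, the bracket is at least $qaY^{1+q}$. Starting from $\sigma$ and using (9) with $\hat a=a$ gives (10).

Next take $\beta',\kappa'$ from (A2) with the same $\mathbf x$ and with $\mathbf x'=(Y'_-,Z',U')$. Put $\Delta=Y'-Y$. By convexity of $y^{1+q}$, the difference of the generators is at most
$$-(1+q)aY^q\Delta+K|\Delta|+\beta'\cdot(Z'-Z)+\int_E\kappa'(U'-U)\,d\lambda.$$
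Hence $e^{\pm Kt}\mathcal E'_tD_t^{1+q}\Delta_t$ is a submartingale when $\pm\Delta\ge0$. Optional stopping gives (11) and (12). $\square$

The same factor $D^{1+q}$ appears in (11) and (12). This is what allows us to compare a change of $n$ with a change of $c$.

### 2.2 A priori estimates

For a constant $A\ge1$, put
$$s=T-t+\tau,\qquad\rho_t=(c-X_t)/A,\qquad w_t=\big(s^2+(\rho_t^+)^4\big)^{1/2}.$$

**Lemma 2.** *Let $k>0$, with $k<1$ under (B2)(ii). There are constants $A$ and $C_0$, independent of $n$ and $c$, and a process $\psi$ with $w^{-k}\le\psi\le2w^{-k}$, whose drift under every admissible $\mathbb Q$ is at most $C_0(1+1/w)\psi$.*

**Proof.** Let $\epsilon=C/A^2$ bound the density of the predictable bracket of $\rho$ under $\mathbb Q$. For $l>0$, consider $\chi=w^{-l}$ as a function of $(s,\rho)$. It is $C^2$, non-increasing in $\rho$, and
$$|\partial_s\chi|+|\partial^2_\rho\chi|\le Cw^{-l-1},\qquad|\partial_\rho\chi|\le Cw^{-l-1/2}.$$
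For a jump $x$ of $\rho$, let $J(x)=\chi(s,\rho+x)-\chi(s,\rho)-x\,\partial_\rho\chi(s,\rho)$.

The function $\sqrt w$ is non-decreasing and $1$-Lipschitz in $\rho$. So if $x\ge-\sqrt w/2$, Taylor's formula gives $J(x)\le Cw^{-l-1}x^2$. If $x<-\sqrt w/2$, then $J(x)\le s^{-l}\le4s^{-l}x^2/w$. By Itô's formula, the drift of $w^{-l}$ is at most
$$C(1+1/w)w^{-l}+4\epsilon\,s^{-l}/w.$$
Under (B2)(i) the last term is absent, and we take $\psi=w^{-k}$.

Under (B2)(ii) take $\psi=w^{-k}+s^{1-k}w^{-1}$. Since $s\le w$, we have $\psi\le2w^{-k}$. Its drift is at most
$$C(1+1/w)\psi+\big(8\epsilon-(1-k)\big)s^{-k}/w,$$
and the last term is negative when $A$ is large. $\square$

The next estimate is of Keller–Osserman type.

**Lemma 3.** *Almost surely, for all $t\le T$,*
$$Y_t^{n,c}\le C+C\big(T-t+\tau+((c-X_t)^+)^2\big)^{-1/q}.\tag{13}$$

**Proof.** Write $Y=Y^{n,c}$. Use (A2) with $\mathbf x=0$ and $\mathbf x'=(Y_-,Z,U)$, and start the corresponding exponential at a fixed time $t$. The resulting measure $\mathbb Q$ agrees with $\mathbb P$ on $\mathcal F_t$. Under $\mathbb Q$, the drift of $Y$ on $[t,T]$ is at least $a_*Y^{1+q}-KY-K$.

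Take $k=1/q$ in Lemma 2 and put $\bar Y=B(1+\psi)$. Since $1/w\le\psi^q$, the drift of $\bar Y$ is at most $2BC_0(1+\psi)^{1+q}$. For $B$ large, $Y-\bar Y$ therefore has non-negative drift on $\{Y>\bar Y\}$. Also $Y_T\le\bar Y_T$ for $B$ large, by (B3).

By the Meyer–Tanaka formula, $(Y-\bar Y)^+$ is a bounded $\mathbb Q$-submartingale on $[t,T]$ which vanishes at $T$. Hence $Y_t\le\bar Y_t$ a.s., and right-continuity gives (13) for all times. $\square$

**Lemma 4.** *There are constants $A_1\ge1$ and $c_1,s_*\in(0,1]$ with the following properties. Put*
$$\tilde X_t=X_t-c-A_1\sqrt{T-t+\tau}.$$
*For every stopping time $\sigma\in[T-s_*,T]$,*
$$Y^{n,c}_\sigma\ge c_1(T-\sigma+\tau)^{-1/q}\quad\text{on }\{\tilde X_\sigma\ge0\}.\tag{14}$$
*For every $t\in[T-s_*,T)$,*
$$qa_t(Y_t^{n,c})^q\ge\frac{3/4}{T-t+\tau/(qa_*)}\quad\text{on }\{\tilde X_t\ge0\}.\tag{15}$$

**Proof.** On $\{\tilde X_\sigma\ge0\}$, Chebyshev's inequality gives $\mathbb P_\sigma(X_T<c)\le C/A_1^2$. Since $Y_T^{n,c}=n$ on $\{X_T\ge c\}$, (14) follows from (7) and (10).

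Let $G=\{X_T\ge c,\ \bar a_t\le\frac98a_t\}$. By (7) and (10),
$$Y_t^{n,c}\ge e^{-Ks_*}\big(\mathbb P_t(G)-C\sqrt{s_*}\big)\big(\tau+\tfrac98qa_t(T-t)\big)^{-1/q}.$$
By (A4), on $\{\tilde X_t\ge0\}$ the product of the first two factors is as close to $1$ as we wish when $A_1$ is large and $s_*$ is small. This proves (15). $\square$

### 2.3 Proof of Theorem 1

By Lemma 3, $v$ is bounded, so we may suppose that $n$ is large. Fix $c$, write $Y=Y^{n,c}$, and let $\mathbb Q=\mathcal E_T\cdot\mathbb P$ with $\mathcal E$ from Lemma 1.

Put $\varkappa=1$ in Case 1. In Case 2 put $\varkappa=n^\varepsilon$, where $2\varepsilon=q(\gamma_*-\gamma)$. In both cases $\varkappa^2\tau^{\gamma_*}=\tau^\gamma$. By (11), together with (8) in Case 2,
$$v_{2n}(c)-v_n(c)\le C\varkappa I+C\tau,\qquad I:=\mathbb E^{\mathbb Q}\big[D_T^{1+q}Y_T;\ \xi^c>n\big].\tag{16}$$
Let $s_j=2^j\tau$ and $t_j=T-s_j$ for $0\le j\le J$, where $J$ is the largest integer with $2s_J\le s_*\wedge T$. Put $t_{-1}=T$.

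**Step 1: the boundary layer.** Let $\sigma\le T$ be a stopping time and $G$ an event on which
$$\sigma\ge t_j,\qquad\tilde X_\sigma\le s_j^{\gamma_*},\qquad Y_\sigma\ge c_1(2s_j)^{-1/q}.$$
Put $R_j=A_2s_j^{\gamma_*}$ with $A_2>2A_1+1$. On $G$,
$$c+R_j-X_\sigma\ge(A_2-2A_1-1)\sqrt{s_j}.$$
If $A_2$ is large and $s_*$ is small, Lemma 3 gives $Y_\sigma^{n,c+R_j}\le Y_\sigma/2$ on $G$. By (12), together with (8) in Case 2,
$$\mathbb E^{\mathbb Q}\big[D_\sigma^{1+q}Y_\sigma;\,G\big]\le C\varkappa\big(v_n(c)-v_n(c+R_j)\big)+C\tau.\tag{17}$$

**Step 2: the last visit to the layer.** The event $\{\xi^c>n\}$ is covered by
$$\Omega'=\{\xi^c>n,\ \tilde X_T<0\},\qquad\Omega''=\{\tilde X\ge0\text{ on }[t_J,T]\},$$
$$\Omega_j=\{\tilde X\ge0\text{ on }[t_{j-1},T]\text{ but not on all of }[t_j,T]\},\qquad0\le j\le J.$$
The contribution of $\Omega'$ to $I$ is bounded by (17) with $j=0$ and $\sigma=T$.

Integrating (15) gives
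$$D_T^q\le C2^{-3j/4}D_{t_{j-1}}^q\ \text{ on }\Omega_j,\qquad D_T^q\le C\tau^{3/4}\ \text{ on }\Omega''.\tag{18}$$
Recall that $e^{-Kt}D_tY_t$ is a $\mathbb Q$-supermartingale. Hence $\Omega''$ contributes at most $C\tau^{3/4}$.

Let $G_j$ be the event that $\tilde X$ visits $[0,s_j^{\gamma_*}]$ during $[t_j,t_{j-1}]$. Let $\sigma_j$ be the time of the first such visit, with $\sigma_j=T$ outside $G_j$. Let $B_j$ be the event that $X$ has a jump larger than $s_j^{\gamma_*}$ during $(t_j,t_{j-1}]$. On $\Omega_j$, the process $\tilde X$ passes from a negative to a non-negative value in this interval. Thus $\Omega_j\subset G_j\cup B_j$.

By (18) and optional stopping,
$$\mathbb E^{\mathbb Q}\big[D_T^{1+q}Y_T;\,\Omega_j\cap G_j\big]\le C2^{-3j/4}\,\mathbb E^{\mathbb Q}\big[D_{\sigma_j}^{1+q}Y_{\sigma_j};\,G_j\big].$$
By (14), estimate (17) applies to the right-hand side.

Under (B2)(i), $B_j$ is empty. Under (B2)(ii), we use (18), Lemma 3 and then (4):
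$$\mathbb E^{\mathbb Q}\big[D_T^{1+q}Y_T;\,\Omega_j\cap B_j\big]\le C2^{-3j/4}\,\mathbb E^{\mathbb Q}[Y_{t_{j-1}};B_j]\le C2^{-3j/4}s_j^{1-1/q-\alpha\gamma_*}\le C2^{-3j/4}s_j^{\gamma_*}.$$

Since $\gamma_*\le1/2$, we have $\sum_j2^{-3j/4}s_j^{\gamma_*}\le C\tau^{\gamma_*}$. Inserting these bounds in (16) yields
$$v_{2n}(c)-v_n(c)\le\sum_{j=0}^Jp_j\big(v_n(c)-v_n(c+R_j)\big)+C\tau^\gamma.\tag{19}$$
The numbers $p_j=C\varkappa^22^{-3j/4}$ and $R_j$ do not depend on $c$, and $\sum_jp_jR_j\le C\tau^\gamma$.

**Step 3: iteration.** With $P=\sum_jp_j$, inequality (19) reads
$$v_n(c)\ge\frac{v_{2n}(c)-C\tau^\gamma}{1+P}+\sum_j\frac{p_j}{1+P}\,v_n(c+R_j).$$
Consider a random walk which at each step stops with probability $1/(1+P)$, and moves by $R_j$ with probability $p_j/(1+P)$. Its final position $\Xi_n$ has mean $\sum_jp_jR_j\le Cn^{-q\gamma}$. Since $v_n$ is bounded, iterating the inequality gives
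$$v_n(c)\ge\mathbb E\,v_{2n}(c+\Xi_n)-Cn^{-q\gamma}.$$

Apply this to $n,2n,4n,\dots$ with independent walks, and let $\Xi=\sum_{i\ge0}\Xi_{2^in}$. The mean of $\Xi$ is at most $Cn^{-q\gamma}$. By monotonicity in $c$,
$$v_n(c)\ge\mathbb E\,v_{2^in}(c+\Xi)-Cn^{-q\gamma}\qquad\text{for all }i.$$
Letting $i\to\infty$ proves (5), with $\varrho_n$ the law of $\Xi$, and (6) follows. Finally, $v$ is bounded and monotone. It is therefore differentiable almost everywhere, and $\Lambda$ is finite at each point of differentiability. $\square$

## 3. Rates at a prescribed level

Some condition is needed at a given level, as Theorem 4(d) shows. We say that $X$ is *non-degenerate at $c$* if, for every $B>0$, there are $\epsilon_B,s_B>0$ such that
$$\mathbb P_t(X_T\ge c)\ge\epsilon_B\quad\text{on }\{X_t\ge c-B\sqrt{T-t}\},\quad\text{whenever }T-t\le s_B.$$

This holds if the continuous martingale part of $X$ has volatility bounded below while $X$ is near $c$. Indeed, a Girsanov change with bounded conditional second moment adds the drift $B'/\sqrt{T-t}$ near $c$. For $B'$ large and $T-t$ small, Doob's inequality shows that $X_T\ge c$ with probability at least $1/2$ under the new measure. The Cauchy–Schwarz inequality then gives $\epsilon_B$.

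**Theorem 2.** *(a) Assume (A1)–(A3) and (B). If $X$ is non-degenerate at $c$, then $v(c)-v_n(c)\le Cn^{-\delta}$ for some $\delta>0$.*

*Now let $f=-y|y|^q$ and $\xi^c=\infty\cdot\mathbf 1_{\{X_T\ge c\}}$.*

*(b) In Example 3, suppose that $F(\omega+rh)\ge F(\omega)+r$ for all $\omega$ and $r>0$, where $h$ is a Lipschitz path, null at $0$ and constant on $[T/2,T]$. Then $\sup_c(v(c)-v_n(c))\le Cn^{-q/2}$.*

*(c) Suppose that $X$ is continuous, satisfies (B1), and has $d\langle X\rangle_t=dt$ whenever $|X_t-c|\le\epsilon_0$, for some $\epsilon_0>0$. Then $v(c)-v_n(c)\le Cn^{-q\gamma}$ for every $\gamma<1/2$.*

**Back to the examples.** Part (a) covers the set $\mathcal S$ itself in Example 2 when the diffusion is uniformly elliptic near $\partial\mathcal S$. With $X\equiv c$, it also covers $\xi\equiv\infty$ with no regularity of $a$. Part (b) covers terminal values, time averages and logarithms of baskets of geometric Brownian motions. Part (c) covers smooth, time-homogeneous, uniformly elliptic diffusions with $\partial\mathcal S$ smooth and compact: take for $\varphi$ the signed distance in the Riemannian metric of the diffusion.

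**Proof of (a).** Choose $k>1/q$, with $k<1$ under (B2)(ii), and use the notation of Lemma 2 and Section 2.3. The process $\psi_t\exp(-C_0\int_0^t(1+1/w))$ is a $\mathbb Q$-supermartingale with bounded initial value. For large $n$, (B3) gives $w_T\le C\tau$ on $\{\xi^c>n\}$.

Let $\ell=(k-1/q)/(2C_0)$ and $G=\{\int_0^Tdt/w_t\le\ell\log(1/\tau)\}$. Then
$$n\,\mathbb Q(\xi^c>n,\ G)\le Cn\tau^{k-C_0\ell}=C\tau^{(k-1/q)/2}.$$
This bounds the contribution of $G$ to $I$.

Put $B^2=2A^2/\ell$. When $X_t<c-B\sqrt{T-t}$, we have $1/w_t\le\ell/(2(T-t))$. So for any fixed small $s'>0$, on $G^c$,
$$\int_{T-s'}^{T-\tau}\mathbf 1_{\{X_t\ge c-B\sqrt{T-t}\}}\frac{dt}{T-t}\ge\frac\ell2\log\frac1\tau-C.$$
At the times counted by this integral, non-degeneracy, (7) and (10) give $qa_tY_t^q\ge c_2/(T-t)$ for some $c_2>0$. Thus $D_T^q\le C\tau^{c_2\ell/2}$ on $G^c$.

Since $\mathbb E^{\mathbb Q}[D_TY_T]\le C$, the quantity $I$ is bounded by a constant times a positive power of $\tau$. Use (16), with a sufficiently small $\varepsilon$ in Case 2, and sum over $n,2n,4n,\dots$

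**Proof of (b).** The solutions are functionals of $W$. Let $0<r\le1$. By the Cameron–Martin theorem, $\tilde Y=Y^{n,c+r}(W+rh)$ is well defined. It solves the BSDE with generator $-y^{1+q}-r\dot h\cdot z$, and its terminal value is at least $\xi^c\wedge n$. Hence
$$v_n(c)-v_n(c+r)\le r\,\mathbb E\int_0^{T/2}|\dot h_t||\tilde Z_t|dt.$$
By Lemma 3, $\tilde Y\le C$ on $[0,T/2]$. Itô's formula for $\tilde Y^2$ then gives $\mathbb E\int_0^{T/2}|\tilde Z|^2dt\le C$. So $\Lambda$ is bounded, and (6) applies.

**Proof of (c).** Take $c=0$. Let $\mathsf u_n$ be the bounded solution of
$$\partial_s\mathsf u_n=\tfrac12\partial_x^2\mathsf u_n-\mathsf u_n^{1+q},\qquad\mathsf u_n(0,\cdot)=n\mathbf 1_{[0,\infty)},\tag{20}$$
and let $\mathsf u=\lim_n\mathsf u_n$. By (b) and Brownian scaling, for $s\ge\tau$,
$$\sup_x(\mathsf u-\mathsf u_n)(s,x)\le Cs^{-1/q}(\tau/s)^{1/2}.\tag{21}$$

Fix a small $\varepsilon>0$ and put $t_*=T-\tau^\varepsilon$. Define a Brownian motion $\hat W$ and a process $\hat X$ on $[t_*,T]$ by
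$$d\hat W=\mathbf 1_{\{|X|\le\epsilon_0\}}dM^X+\mathbf 1_{\{|X|>\epsilon_0\}}dW^1,\qquad d\hat X=b\,dt+d\hat W,\qquad\hat X_{t_*}=X_{t_*}.$$
The events $\{X_T\ge0\}$ and $\{\hat X_T\ge0\}$ agree unless $X$ or $\hat X$ oscillates by at least $\epsilon_0/2$ on $[t_*,T]$. This has probability at most $C\exp(-\tau^{-\varepsilon}/C)$. Replacing $X_T$ by $\hat X_T$ therefore changes $v_n(0)$ and $v_{2n}(0)$ by $O(\tau)$.

After this replacement, put $X'_t=\hat X_t-K(T-t)$. Its drift is non-negative and $\partial_x\mathsf u_n\ge0$, so comparison gives $Y_t^n\ge\mathsf u_n(T-t,X'_t)$. By (11),
$$v_{2n}(0)-v_n(0)\le C\,\mathbb E\Theta+C\tau,\qquad\Theta=n\mathbf 1_{\{X'_T\ge0\}}\exp\Big(-(1+q)\int_{t_*}^T\mathsf u_n^q(T-t,X'_t)dt\Big).$$

Let $\mathbb P'$ be the Girsanov measure which removes the bounded drift of $X'$. As in (8), $\mathbb E\Theta\le n^\varepsilon\mathbb E'\Theta+C\tau$. Applying (12) to $\mathsf u_n$ and $\mathsf u_{n/2}$, and then (21), gives
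$$\mathbb E'\Theta\le C\sup_x(\mathsf u_n-\mathsf u_{n/2})(\tau^\varepsilon,x)\le C\tau^{(1-\varepsilon)/2-\varepsilon/q}.$$
Since $\varepsilon$ is arbitrary, summing over $n,2n,4n,\dots$ proves (c). $\square$

## 4. Time discretization

In this section $f=-a_ty|y|^q+f^0_t$ satisfies (A1), and $\xi$ is **any** $\mathcal F_T$-measurable variable with values in $[0,\infty]$.

For a grid $\pi:0=t_0<\dots<t_N=T$, put $h_k=t_{k+1}-t_k$ and $|\pi|=\max_kh_k$. The scheme is
$$Y^\pi_N=\xi\wedge n,\qquad Y_k^\pi=\mathbb E_{t_k}\big[\Phi(a_k^\pi,\ Y_{k+1}^\pi+f_k^\pi)\big].\tag{22}$$
We allow two choices of the coefficients.

- *Integrated coefficients:* $a_k^\pi=\int_{t_k}^{t_{k+1}}a_tdt$ and $f_k^\pi=\int_{t_k}^{t_{k+1}}f^0_tdt$. No further assumption is made.
- *Sampled coefficients:* $a_k^\pi=h_ka_{t_k}$ and $f_k^\pi=h_kf^0_{t_k}$. We then assume, for $\zeta=a$ and $\zeta=f^0$,
$$|\mathbb E_t[\zeta_r-\zeta_t]|+\mathbb E_t|\zeta_r-\zeta_t|^2\le K(r-t),\qquad t\le r.\tag{23}$$

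**Theorem 3.** *(a) Let $N\ge\log(1+Tn^q)$, and define the grid by $T-t_k+\tau=\tau(1+T/\tau)^{1-k/N}$. With a constant independent of $\xi$,*
$$\mathbb E|Y_0^n-Y_0^\pi|\le C\,\frac{\log(1+Tn^q)}N.$$
*(b) Suppose that for some $\theta\in(0,1)$*
$$\mathbb E|Y_0-Y_0^l|\le Cl^{-q\theta}\qquad\text{for all }l\ge1.\tag{24}$$
*Take $t_k=T-T(1-k/N)^p$ and $n=N^{p/q}$. Then*
$$\mathbb E|Y_0-Y_0^\pi|\le CN^{-\theta}\quad\text{if }p=1,\qquad\qquad\mathbb E|Y_0-Y_0^\pi|\le\frac CN\quad\text{if }p>1/\theta.$$

Theorems 1 and 2 supply (24). For instance, if $X$ has no positive jumps, any $p>2$ gives order one at almost every level.

**Proof.** In Steps 1–3 we write $Y$ for $Y^n$, and we put $V=DY$. The process $V+\int_0^\cdot Df^0dt$ is a martingale, and the product rule gives
$$Y_0=\mathbb E_0\Big[D_T^{1+q}Y_T+\int_0^T\big(qa_tV_t^{1+q}+D_t^{1+q}f_t^0\big)dt\Big].\tag{25}$$
With $C_1=(1+q)K$, we have $1+(x+Kh)^{1+q}\le e^{C_1h}(1+x^{1+q})$ for all $x,h\ge0$. Hence
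$$S_t=e^{C_1t}(1+V_t^{1+q})$$
is a submartingale, and $m(t)=\mathbb ES_t$ is non-decreasing.

Lemma 3 with $X\equiv c$, together with comparison, gives $Y_t\le C(T-t+\tau)^{-1/q}$. From (25) and $Y_T^q\le1/\tau$ we deduce
$$\int_0^Tm(t)dt+\tau m(T)\le C.\tag{26}$$
We claim that, for every grid,
$$\mathbb E|Y_0-Y_0^\pi|\le C\sum_kh_k\big(m(t_{k+1})-m(t_k)\big)+C|\pi|.\tag{27}$$

**Step 1: two bounds for the scheme.** Suppose first that $f_k^\pi=\int_{t_k}^{t_{k+1}}f^0dt$. Write $a_k^\pi=\int_{t_k}^{t_{k+1}}\hat a_tdt$, where $\hat a_t$ is $a_t$ or $a_{t_k}$.

Apply (9) on each step with $y=Y^\pi_{k+1}+f_k^\pi$. Sum over $k$, use that $D$ is non-increasing, and subtract (25). This gives
$$Y_0^\pi-Y_0\le q\,\mathbb E_0\int_0^Ta_t\big((a_t/\hat a_t)^{1/q}-1\big)V_t^{1+q}dt.\tag{28}$$

For the opposite bound, define on $[0,\infty)^2$
$$\Psi(x,y)=\sup_{d\ge0}\big((1+q)d^qx-qd^{1+q}y\big).$$
For $y>0$ this equals $x^{1+q}y^{-q}$. The function $\Psi$ is sublinear, and $\Psi(x,\Phi(A,y))=\Psi(x,y)+qAx^{1+q}$.

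Let $\hat V_k=V_{t_{k+1}}+\int_{t_k}^{t_{k+1}}Df^0dt$, so that $V_{t_k}=\mathbb E_{t_k}\hat V_k$. Jensen's inequality and sublinearity give
$$\Psi(V_{t_k},Y_k^\pi)\le\mathbb E_{t_k}\Big[\Psi(V_{t_{k+1}},Y^\pi_{k+1})+\int_{t_k}^{t_{k+1}}D^{1+q}f^0dt+qa_k^\pi\hat V_k^{1+q}\Big].$$
We have $\Psi(V_T,Y_T)=D_T^{1+q}Y_T$ and $\Psi(Y_0,Y_0^\pi)\ge(1+q)Y_0-qY_0^\pi$. Summing over $k$ and subtracting (25), we obtain
$$Y_0-Y_0^\pi\le\mathbb E_0\sum_k\int_{t_k}^{t_{k+1}}\Big(\hat a_t\big(\hat V_k^{1+q}-V_t^{1+q}\big)+(\hat a_t-a_t)V_t^{1+q}\Big)dt.\tag{29}$$
Since $1+\hat V_k^{1+q}\le e^{-C_1t_k}S_{t_{k+1}}$, for $t\in[t_k,t_{k+1}]$ we have
$$\mathbb E_t\big[\hat V_k^{1+q}-V_t^{1+q}\big]\le\mathbb E_t[S_{t_{k+1}}-S_t]+C_1h_kS_t,$$
and both terms on the right are non-negative. With (26), (28) and (29), this proves (27) for integrated coefficients.

**Step 2: sampled coefficients.** When $\hat a_t=a_{t_k}$, the remaining terms in (28) and (29) have the form $d_tV_t^{1+q}$. By (23) and Taylor's formula, $d_t$ is bounded and $|\mathbb E_{t_k}d_t|+\mathbb E_{t_k}d_t^2\le Ch_k$. Put
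$$x=\mathbb E_{t_k}V_t,\qquad\mathcal B=V_t^{1+q}-x^{1+q}-(1+q)x^q(V_t-x)\ge0.$$
Treating the cases $V_t\le2x$ and $V_t>2x$ separately, we find
$$|d_t|\,|V_t^{1+q}-x^{1+q}|\le C\big(\mathcal B+d_t^2x^{1+q}\big).$$
Moreover $V_{t_k}\le x+K(t-t_k)$, so $1+x^{1+q}\ge e^{-C_1t}S_{t_k}$ and $\mathbb E\mathcal B\le m(t)-m(t_k)$. Therefore
$$\mathbb E\big|\mathbb E_{t_k}[d_tV_t^{1+q}]\big|\le C\big(m(t_{k+1})-m(t_k)\big)+Ch_km(t),$$
and (27) remains true.

It remains to sample $f^0$. Let $Y^\pi$ and $\check Y^\pi$ be the schemes with the two choices $f_k^\pi$ and $\check f_k^\pi$, in either order. The function $\Phi(A,\cdot)$ is concave with derivative in $[0,1]$. Hence
$$\check Y_0^\pi-Y_0^\pi\le\mathbb E_0\sum_k\Pi_{k+1}(\check f_k^\pi-f_k^\pi),\qquad\Pi_k=\prod_{i<k}\partial_y\Phi(a_i^\pi,Y^\pi_{i+1}+f_i^\pi).$$
The sequence $\Pi$ is adapted, non-increasing and takes values in $[0,1]$. Replacing $\Pi_{k+1}$ by $\Pi_k$ changes the sum by at most $K|\pi|$. After this replacement, (23) bounds the conditional expectation by $KT|\pi|$. This proves (27) for sampled coefficients.

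**Step 3: growth of $m$ under (24).** We have $Y^l\le C_2l$ for $l\ge1$. Thus (12) and (24) give
$$\mathbb E\big[D_t^{1+q}(Y_t-C_2l)^+\big]\le Cl^{-q\theta}\qquad(l\ge1),$$
the left-hand side being zero for $l>n$. For $l<1$ it is bounded by $C$. Now use the identity
$$y^{1+q}=\text{const}\cdot\int_0^\infty(y-C_2l)^+l^{q-1}dl$$
and the bound $Y_t\le C(T-t+\tau)^{-1/q}$. We obtain
$$m(t)\le C(T-t+\tau)^{\theta-1}.\tag{30}$$

**Step 4: choice of the grid.** Suppose that $h_k\le\delta(T-t_{k+1}+\tau)^\eta$ for all $k$, with $0\le\eta\le1$. Integration by parts in (27) gives
$$\mathbb E|Y_0^n-Y_0^\pi|\le C\delta\Big(1+\tau^\eta m(T)+\eta\int_0^T(T-t+\tau)^{\eta-1}m(t)dt\Big).$$
For (a), take $\eta=1$ and $\delta=2\log(1+T/\tau)/N$, and use (26).

For (b), we have $\tau=N^{-p}$, and we may take $\eta=1-1/p$ and $\delta=C/N$. By (30), the bracket is $O(N^{1-\theta})$ if $p=1$, and it is bounded if $p>1/\theta$. Adding the truncation error $CN^{-p\theta}$ completes the proof. $\square$

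## 5. Optimality of the rates

**Theorem 4.** *Let $f=-y|y|^q$ and $\xi^c=\infty\cdot\mathbf 1_{\{X_T\ge c\}}$. The following hold for large $n$.*

*(a) If $X$ is a standard Brownian motion, then for every $c$ there is $C$ such that*
$$C^{-1}n^{-q/2}\le v(c)-v_n(c)\le Cn^{-q/2}.$$

*(b) Let $q>1$. If $X$ is a standard Poisson process and $0<c<1$, then $v(c)-v_n(c)\ge C^{-1}n^{-(q-1)}$. For each $\alpha\in[0,2]$ and each large $n$, there are a process $X$ satisfying (B1) and (B2)(ii) with $K=1$, and a level $c$, such that*
$$\Lambda(c)\le C,\qquad v(c)-v_n(c)\ge C^{-1}n^{-(q-1)/(1+\alpha)}.$$

*(c) Let $q=1$, let $X$ be a standard Poisson process, and let $k-1<c\le k$ for an integer $k\ge1$. Then $v\equiv1/T$, and*
$$v(c)-v_n(c)\ge\frac1{C\log_kn}.$$

*(d) For each $n$, there are a continuous $X$ satisfying (B1) with $K=1$, and a level $c$, such that $v(c)-v_n(c)\ge\frac12(qT)^{-1/q}$.*

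By (a) and (b), inequality (6), with a constant depending only on the parameters, fails for any exponent larger than $\gamma_*$. By (c), the restriction $q>1$ in (B2)(ii) cannot be relaxed to $q\ge1$. By (d), the factor $\Lambda(c)$ cannot be removed. The collapse of the minimal solution to $1/(T-t)$ under Poisson jumps was found in [4]; the new point in (c) is the rate.

**Proof of (a).** The upper bound is Theorem 2(b). With the notation (20), $v_n(c)=\mathsf u_n(T,-c)$.

The limit $\mathsf u$ is a smooth solution for $s>0$, and scaling gives $\mathsf u(s,x)=s^{-1/q}H(x/\sqrt s)$. The function $H$ is non-decreasing. It is positive by (10), and it tends to $0$ at $-\infty$ by (13) and scaling. The strong maximum principle applied to $\partial_x\mathsf u$ gives $H'>0$.

Let $\epsilon=(H(-1)/n)^{q/2}$. Then $\mathsf u(\epsilon^2,x-\epsilon)\ge n$ for $x\ge0$. By comparison,
$$\mathsf u_n(T,x)\le\mathsf u(T+\epsilon^2,x-\epsilon)=\mathsf u(T,x)-\epsilon\,\partial_x\mathsf u(T,x)+O(\epsilon^2).$$
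This is the lower bound.

**Proof of (b).** Suppose that the singular event is the occurrence of at least one jump of a Poisson process of rate $\ell$. Before the first jump, $Y_t^n=y_n(T-t)$, where
$$y_n'=\ell(\bar y_n-y_n)-y_n^{1+q},\qquad y_n(0)=0,\qquad\bar y_n(s)=(\tau+qs)^{-1/q}.$$
Since $q>1$, the function $\bar y_\infty(s)=(qs)^{-1/q}$ is integrable at $0$, and $y_\infty=\lim y_n$ solves the corresponding equation. As long as $y_\infty\le C$, the difference $d=y_\infty-y_n$ satisfies
$$d'\ge\ell(\bar y_\infty-\bar y_n)-(\ell+C)d.$$
Both $\int_0^\tau\bar y_\infty$ and $\int_0^\tau(\bar y_\infty-\bar y_n)$ are positive constant multiples of $\tau^{1-1/q}$. With $\ell=1$, Gronwall's lemma gives the first assertion.

For the second, put $r=\tau^{(1-1/q)/(1+\alpha)}$ and $\ell=r^{-\alpha}$. Let $X$ vanish until $T-\tau$, and then be a compensated Poisson process with rate $\ell$ and jump size $r$. Conditions (B1) and (B2)(ii) hold with $K=1$.

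We have $\ell\tau^{1-1/q}=r$, and $\ell\tau\le1/4$ for large $n$. So for $0<c\le3r/4$, the singular event is the occurrence of a jump. The estimates above give $y_\infty(\tau)\le Cr$ and $d(\tau)\ge r/C$. For $s>\tau$ the equation is $y'=-y^{1+q}$, which changes $d$ by a bounded factor. Hence $v(r/2)-v_n(r/2)\ge r/C$ and $v(r/2)\le Cr$. Since $v$ is constant on $[r/2,3r/4]$, we get $\Lambda(r/2)\le C$.

**Proof of (c).** Let $y_j^n(s)$ be the value of $Y^n_{T-s}$ when $j$ more jumps are needed. Then $y_0^n(s)=(s+1/n)^{-1}$ and, for $j\ge1$,
$$(y_j^n)'=y_{j-1}^n-y_j^n-(y_j^n)^2,\qquad y_j^n(0)=0,\qquad0\le y_j^n\le1/s.$$

Suppose that $y_{j-1}^n\uparrow1/s$. Then $y=\lim_ny_j^n$ solves $y'=1/s-y-y^2$ on $(0,T]$. If $y$ were integrable at $0$, the non-negative function $y\exp\int_0^s(1+y)$ would have derivative at least $1/s$, which is impossible. So $\int_0^Ty=\infty$.

The function $z=1/s-y$ satisfies
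$$sz(s)=Tz(T)\exp\int_s^T(1+y).$$
Since $0\le sz\le1$, this forces $z\equiv0$. By induction, $v\equiv1/T$.

Now suppose that $y_{j-1}^n(s)\le(s+1/m)^{-1}$ on $[0,T]$. Then $y_j^n\le\log(1+mT)=:1/(2\epsilon)$. Put $\phi(s)=(s+\epsilon e^{-2s})^{-1}$. For $s\le\epsilon$ we have $\phi\ge1/(2\epsilon)\ge y_j^n$. For $s\ge\epsilon$,
$$\phi'+\phi^2=2\epsilon e^{-2s}\phi^2\ge\epsilon e^{-2s}\phi/s=1/s-\phi,$$
so $\phi$ is a supersolution there. Hence
$$y_j^n(s)\le(s+1/m')^{-1},\qquad m'=2e^{2T}\log(1+mT).$$
Starting from $m=n$ and iterating $k$ times proves (c).

**Proof of (d).** Take $X_t=W^1_t-W^1_{t\wedge(T-\delta)}$ and $c=B\sqrt\delta$. Then $v_n(c)\le n\,\mathbb P(X_T\ge c)$, which is small for large $B$, uniformly in $\delta$. For fixed $B$,
$$v(c)=\Phi\big(T-\delta,\ \delta^{-1/q}H(-B)\big)\longrightarrow(qT)^{-1/q}\qquad\text{as }\delta\to0.\qquad\square$$

## Conclusion

Under (A) and (B), the truncated solutions converge at the rate $n^{-q\gamma_*}$ for almost every level, with an arbitrarily small loss in the exponent in Case 2. They converge at a polynomial rate at every non-degenerate level. In either situation, for the generator $-a_ty|y|^q+f_t^0$, the scheme (22) on a sufficiently graded grid has error $O(1/N)$.

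Several questions are not settled here. We have not treated unbounded coefficients, non-power nonlinearities, or rates for positive jumps when $q<1$. For $\alpha>0$, the jump exponent is shown to be optimal over the class of processes, not for each process. Finally, Theorem 3 assumes that conditional expectations are computed exactly and that the generator does not depend on $(z,u)$.
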